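\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,bm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mo}{\circledast}
\DeclareMathOperator{\Op}{Op}
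\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\symb}{symb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Dimensional reduction in a vanishing magnetic field]{A short proof of the dimensional reduction in a vanishing magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the semiclassical magnetic Laplacian in the plane, for a field vanishing to first order along an unbounded curve. Benedetto has shown that its low-lying spectrum, at the scale $h^{4/3}$, agrees modulo $\cO(h^\infty)$ with that of finitely many scalar pseudodifferential operators on the line. We give a simpler proof under the same hypotheses. The two spectra are compared through one compact operator, which intertwines to high order but need not be almost unitary. A single leading-order bound on the quadratic form then replaces all localization estimates for eigenfunctions, and no superadiabatic projector is needed. We also show that the effective symbols can be chosen to contain only even powers of $h^{1/3}$.
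\end{abstract}

\maketitle

\tableofcontents

\section{Motivation and results}

\subsection{About magnetic fields vanishing on a curve}

The subject of this article is the operator
\[
\cL_h=(-ih\nabla-\mathbf A)^2,\qquad h\to0,
\]
on $L^2(\R^2)$, defined by closing its quadratic form on $C_c^\infty(\R^2)$. The potential $\mathbf A$ is smooth and real, and the zero set of the field $B=\partial_1A_2-\partial_2A_1$ is a smooth simple curve $\Gamma$ whose two ends go to infinity.

Montgomery \cite{Mon} discovered that such a zero set carries the lowest eigenstates, with energies of order $h^{4/3}$. The bottom of the spectrum was then studied by Pan and Kwek \cite{PK} and by Helffer and Kordyukov \cite{HK}. Full expansions of the first eigenvalues are due to Dombrowski and Raymond \cite{DR} and to Bonnaillie-No\"el, H\'erau and Raymond \cite{BHR}. Keraval \cite{Ker} proved Weyl laws, and Abou Alfa \cite{AA} studied tunneling. Using the superadiabatic projectors of \cite{BFRV}, Benedetto \cite[Theorem 1.5]{Ben} reduced a whole energy window of size $h^{4/3}$, modulo $\cO(h^\infty)$, to scalar operators in one dimension. Our purpose is to give a short and self-contained proof of this last theorem.

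\subsection{Montgomery operators and band functions}

Let $\gamma:\R\to\Gamma$ be a parametrization by arc length, $\vec n$ the unit normal with $\det(\gamma',\vec n)=1$, and $K$ the curvature, so that $\gamma''=K\vec n$. We put $\hbar=h^{1/3}$ and
\[
\Phi(x,s)=\gamma(x)+s\vec n(x),\quad b=B\circ\Phi,\quad \delta=\partial_sb(\cdot,0),\quad \kappa=\tfrac16\partial_s^2b(\cdot,0)-\tfrac13K\delta .
\]
The hypotheses are those of \cite{Ben} and are listed in Assumption \ref{ass}. In particular, $\inf\delta>0$, and a number $\delta_*$ is given with $\inf\delta<\delta_*<\liminf_{|x|\to\infty}\delta(x)$.

\subsubsection{The band functions}

We use the following classical facts about the Montgomery operators $D_t^2+(\nu-t^2/2)^2$, $\nu\in\R$, where $D=-i\partial$ (see \cite{Mon,PK,HL}). They are self-adjoint on $B^{2,4}=\{v\in H^2(\R):t^4v\in L^2(\R)\}$ and have compact resolvent. Their eigenvalues $0<\tilde\mu_1(\nu)<\tilde\mu_2(\nu)<\dots$ are simple and smooth in $\nu$, their eigenfunctions are even or odd, and $\tilde\mu_1(\nu)\to\infty$ as $|\nu|\to\infty$. We fix normalized eigenfunctions $\tilde u_k(\nu)$, smooth in $\nu$, and set
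\[
\tilde\mu_c=\min\tilde\mu_1>0,\qquad E_0=\delta_*^{2/3}\tilde\mu_c .
\]
By a dilation, the operator
\[
n_0(x,\xi)=D_t^2+p_0^2,\qquad p_0=\xi-\tfrac12\delta(x)t^2,
\]
has the eigenvalues and normalized eigenfunctions
\[
\mu_k(x,\xi)=\delta^{2/3}\tilde\mu_k(\delta^{-1/3}\xi),\qquad u_k(x,\xi)(t)=\delta^{1/6}\,\tilde u_k(\delta^{-1/3}\xi)(\delta^{1/3}t).
\]
The sets $\{\mu_k\le E_0\}$ lie in $\{\delta\le\delta_*\}$ and are compact. They decrease with $k$ and have empty intersection, so they are empty for large $k$. Given $E<E_0$, we may therefore fix $k_E\ge1$ such that $\inf\mu_{k_E+1}>E$.

\subsubsection{Truncations}

As in \cite{Ben}, the result is stated with bounded symbols. Let $\mathring\delta$ and $\mathring\Xi$ be smooth real functions on $\R$, bounded together with all their derivatives, with $\inf\mathring\delta>0$. A ring over a quantity, as in $\mathring\mu_k$, means that $(\delta(x),\xi)$ is replaced by $(\mathring\delta(x),\mathring\Xi(\xi))$ in its definition. We only require that, for some $E_1$ with $\max(E,0)<E_1\le E_0$,
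\begin{equation}\label{eq:trunc}
(\mathring\delta(x),\mathring\Xi(\xi))=(\delta(x),\xi)\ \text{ on }\cV:=\{\mu_1<E_1\},\qquad \mathring\mu_1\ge E_1\ \text{ outside }\cV .
\end{equation}
This holds, for instance, if $\mathring\delta=\delta$ on $\{\delta\le\delta_*\}$, $\mathring\delta\ge\delta_*$ elsewhere, and $\mathring\Xi$ is increasing and equal to the identity on a large enough interval. Condition \eqref{eq:trunc} persists when $E_1$ is lowered, so we may also assume that $\mu_{k_E+1}\ge E_1$ everywhere.

\subsection{Intertwining strategy}

The proof in \cite{Ben} first shows that eigenfunctions are localized modulo $\cO(h^\infty)$ in the normal variable, in the tangential variable and in frequency. This uses Persson's theorem, several Agmon estimates and two inductions on frequency cutoffs. With the help of two rough Weyl laws, $\cL_h$ is then replaced by a truncated operator with an operator-valued symbol. That operator is finally diagonalized with the results of \cite{BFRV} on the existence, orthogonality and factorization of superadiabatic projectors.

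None of these steps is needed here. To compare the rescaled Laplacian $L$ with an effective operator $M$, it is enough to find a compact operator $W$ such that
\begin{enumerate}
\item[(a)] $LW-WM=\cO(\hbar^N)$, with $N$ arbitrary;
\item[(b)] $W$ and $W^*$ are bounded below by a fixed positive constant on the low-energy spectral subspaces of $M$ and $L$ respectively.
\end{enumerate}
High precision is required only in (a), which is a local computation with formal series. The behavior of $B$ at infinity enters only in (b), where errors $o(1)$ are harmless.

The individual tools are known. The formal recursion behind (a), with its normalization, is that of Dimassi, Guillot and Ralston \cite{DGR}; see also \cite{BDT,PST}. The bound behind (b) follows the coherent-state proofs of G\aa rding-type inequalities \cite{CF,Lieb}. The passage from (a) and (b) to spectra combines the $\sin\theta$ argument of Davis and Kahan \cite{DK} with a dimension count like the one in \cite{Ben}. Our contribution is to combine these so that no information on the eigenfunctions of $\cL_h$ is needed. All three steps are proved below. Beyond the facts on Montgomery operators stated above, we quote only the textbook calculus of Appendix \ref{app}.

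\subsection{Main result}

\begin{definition}[\cite{FLRV}]\label{def}
Let $T_1,T_2$ be self-adjoint operators depending on $h$. Their spectra \emph{coincide modulo $\cO(h^\infty)$} in an interval $I_h$ if, for each $N\ge2$, there is $C>0$ such that the following holds for small $h$, with the notation $J^+=J+[-Ch^N,Ch^N]$. Both spectra are discrete in $I_h^+$, and every interval $J\subset I_h$ satisfies
\[
\rank\one_J(T_1)\le\rank\one_{J^+}(T_2),\qquad \rank\one_J(T_2)\le\rank\one_{J^+}(T_1).
\]
\end{definition}

We write $\Op$ for the Weyl quantization with parameter $\hbar$, and $\{f,g\}=\partial_\xi f\,\partial_xg-\partial_xf\,\partial_\xi g$. Scalar products are antilinear in the first argument.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass} holds. Let $E<E_0$, and let $k_E$, $\mathring\delta$, $\mathring\Xi$ be as above. There are real admissible symbols
\[
\mathring\mu_{\hbar,k}\sim\mathring\mu_k+\sum_{j\ge1}\hbar^j\mathring\mu_{j,k}\quad\text{in }S^0(\R^2),\qquad 1\le k\le k_E,
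\]
such that the spectra of $\cL_h$ and $h^{4/3}M$ coincide in $(-\infty,Eh^{4/3})$ modulo $\cO(h^\infty)$, where $M$ is the bounded self-adjoint operator
\[
M=\operatorname{diag}\big(\Op(\mathring\mu_{\hbar,1}),\dots,\Op(\mathring\mu_{\hbar,k_E})\big)\quad\text{on }L^2(\R,\C^{k_E}).
\]
The subprincipal symbols are
\begin{equation}\label{eq:sub}
\begin{aligned}
\mathring\mu_{1,k}={}&2K\langle\mathring u_k,\mathring p_0^2\,t\,\mathring u_k\rangle-2\mathring\kappa\langle\mathring u_k,\mathring p_0\,t^3\mathring u_k\rangle\\
&+\Im\langle\mathring u_k,\{\mathring n_0,\mathring u_k\}\rangle+\mathring\mu_k\Im\langle\partial_x\mathring u_k,\partial_\xi\mathring u_k\rangle .
\end{aligned}
\end{equation}
If the $\tilde u_k$ are chosen real, then $\mathring\mu_{j,k}=0$ for every odd $j$.
\end{theorem}

Apart from its last sentence, which is an addition, this is \cite[Theorem 1.5]{Ben}. The discreteness of the spectrum \cite[Theorem 1.1]{Ben} is part of the conclusion.

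\begin{remark}
The effective Hamiltonians are uniquely defined in the following sense. Their coefficients are the unique solution of the equations in Lemma \ref{lem:formal}, truncated outside $\cV$ as in \eqref{eq:defmu}. Some normalization is unavoidable, since conjugation by $e^{i\hbar g(x)}$, with $g\in C_c^\infty(\R,\R)$, changes neither the spectrum nor the first two terms of the symbol.
\end{remark}

\subsection{Organization of the article}

Section \ref{sec:conf} contains the hypotheses and the lower bound on the quadratic form. The operators $M$ and $W$ are constructed in Section \ref{sec:int}, and Theorem \ref{thm:main} is proved in Section \ref{sec:spec}. Appendix \ref{app} collects the rules of calculus that we use. Throughout, $\hbar$ is small, and $c,C$ denote positive constants independent of $\hbar$. For operators, $\cO(\cdot)$ refers to the norm between $L^2$ spaces.

\section{Confinement at leading order}\label{sec:conf}

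\subsection{Behavior of the magnetic field}

Let $m(x,s)=1-sK(x)$ be the Jacobian of $\Phi$, and let
\[
a(x,s)=\int_0^s(mb)(x,s')\,ds' .
\]
The Taylor expansion of $a$ at $s=0$ begins with $\frac12\delta s^2+\kappa s^3$. In this notation, \cite[Assumptions 2.1--2.5]{Ben} read as follows.

\begin{assumption}\label{ass}
There are positive constants $d_0,b_0,\delta_0,\delta_*,C$ such that:
\begin{enumerate}
\item[(i)] $\Phi$ is a diffeomorphism from $\R\times(-d_0,d_0)$ onto its image $\Omega_0$;
\item[(ii)] $|B|\ge b_0$ outside $\Omega_0$;
\item[(iii)] $\partial_sb>\delta_0$ for $|s|<d_0$;
\item[(iv)] $|\delta'|\le C\delta^{2/3}$, and $\inf\delta<\delta_*<\liminf_{|x|\to\infty}\delta(x)$;
\item[(v)] $|\kappa|\le C\delta$, and $|a-\frac12\delta s^2-\kappa s^3|\le Cs^4$ for $|s|<d_0$.
\end{enumerate}
\end{assumption}

By (i), $m>0$ for $|s|<d_0$, so $|K|\le1/d_0$. By (iii) and (iv), the function $\rho=\delta^{1/3}$ is Lipschitz and has a positive lower bound; it may be unbounded. By (v),
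\begin{equation}\label{eq:a}
|a-\tfrac12\delta s^2|\le C\delta|s|^3\qquad(|s|<d_0).
\end{equation}
Fix $d\in(0,d_0/2]$ so small that $a\ge\delta s^2/4$ for $|s|\le d$, and let $\Omega=\Phi(\R\times(-d,d))$. For $|s|\le d$ we have $\frac12\le m\le\frac32$. Since $b$ increases with $s$ and vanishes at $s=0$, it follows that $a\le\frac32|sb|$ there. Hence
\begin{equation}\label{eq:B}
|B|\ge\tfrac16\delta(x)|s|\ \text{ in }\Omega,\qquad |B|\ge\min(b_0,\delta_0d)\ \text{ outside }\Omega .
\end{equation}

\subsection{The operator in tubular coordinates}

Complex conjugation exchanges $\mathbf A$ and $-\mathbf A$ and preserves spectra and multiplicities. We may thus work with
\[
L=h^{-4/3}(-ih\nabla+\mathbf A)^2,\qquad Q(\psi)=h^{-4/3}\|(-ih\nabla+\mathbf A)\psi\|^2 .
\]
We use the standard normal form of \cite{DR}. The one-forms $\Phi^*(\mathbf A\cdot dz)$ and $-a\,dx$ both have differential $mb\,dx\wedge ds$, so $\Phi^*(\mathbf A\cdot dz)=-a\,dx+d\varphi$ for a smooth real function $\varphi$. Put $s=\hbar t$ and
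\[
m_\hbar=m(x,\hbar t),\qquad a_\hbar=\hbar^{-2}a(x,\hbar t).
\]
Define
\[
U\psi(x,t)=(\hbar m_\hbar)^{1/2}\,\big(e^{i\varphi/h}\,\psi\circ\Phi\big)(x,\hbar t)\quad\text{for }|t|<d/\hbar,
\]
and $U\psi=0$ elsewhere. Then $U^*U=\one_\Omega$ and $UU^*=\one_{\{|t|<d/\hbar\}}$. The Euclidean metric is $m^2dx^2+ds^2$. So, for $\psi\in C_c^\infty(\Omega)$ and $\phi=m_\hbar^{-1/2}U\psi$,
\begin{equation}\label{eq:Q}
Q(\psi)=\iint\Big(m_\hbar|D_t\phi|^2+m_\hbar^{-1}|(\hbar D_x-a_\hbar)\phi|^2\Big)\,dx\,dt .
\end{equation}
Equivalently, $L\psi=U^*PU\psi$ for such $\psi$, where
\begin{equation}\label{eq:P}
P=D_t^2+\Big(m_\hbar^{-1/2}(\hbar D_x-a_\hbar)m_\hbar^{-1/2}\Big)^2-\frac{\hbar^2K^2}{4m_\hbar^2}.
\end{equation}

\subsection{A G\aa rding inequality}

The next proposition is the only global estimate on $L$ in the proof. We identify $L^2(\R^2_{x,t})$ with $L^2(\R_x,L^2(\R_t))$.

\begin{proposition}\label{prop:garding}
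Let $\Lambda\in\R$, and let $G\in C_c^\infty(\R^2,\mathscr L(L^2(\R)))$ have self-adjoint values. If $n_0+G\ge\Lambda$ at every point of $\R^2$, then, in the sense of quadratic forms,
\[
L+U^*\Op(G)U\ge\Lambda-C\hbar^{1/16}.
\]
\end{proposition}

\begin{proof}
By density it suffices to test on $\psi\in C_c^\infty(\R^2)$ with $\|\psi\|=1$. Since $\Op(G)=\cO(1)$, we may assume that $Q(\psi)\le C$.

\smallskip
\textit{Step 1. Away from $\Gamma$.}
Let $R=\hbar^{-1/8}$, and let $\tau=\rho(x)t/R$ on $\Omega$. Choose $\chi_1,\chi_2\in C^\infty(\R,[0,1])$ with $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ on $[-1,1]$ and $\supp\chi_1\subset[-2,2]$. The set $\{|\tau|\le2\}$ lies in $\{|s|\le C\hbar R\}$, and it is closed in $\R^2$ because $\gamma$ is proper. Hence the functions $\chi_j(\tau)$ extend smoothly by constants outside $\Omega$. With $\psi_j=\chi_j(\tau)\psi$, the IMS formula reads
\begin{equation}\label{eq:IMS}
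Q(\psi)=\sum_{j=1}^2\big(Q(\psi_j)-\langle\psi_j,e\psi_j\rangle\big),\qquad e=\hbar^2\sum_{j=1}^2|\nabla(\chi_j(\tau))|^2 .
\end{equation}
Here $e=0$ outside $\Omega$. In $\Omega$ we have $\hbar^2|\nabla\tau|^2=R^{-2}(\rho^2+m^{-2}\rho'^2s^2)$, and so $e\le CR^{-2}\rho^2$.

The two components of $-ih\nabla+\mathbf A$ have commutator $-ihB$. By the Cauchy--Schwarz inequality, $Q(v)\ge\hbar^{-1}|\langle v,Bv\rangle|$ for $v\in C_c^\infty(\R^2)$. As $\psi_2$ vanishes near $\Gamma$, we can apply this to $\one_{\{B>0\}}\psi_2$ and $\one_{\{B<0\}}\psi_2$ and add, which gives $Q(\psi_2)\ge\hbar^{-1}\langle\psi_2,|B|\psi_2\rangle$. By \eqref{eq:B}, $\hbar^{-1}|B|$ is at least $\rho^2R/6$ on $\Omega\cap\supp\psi_2$, and at least $c/\hbar$ outside $\Omega$. Therefore
\begin{equation}\label{eq:outer}
Q(\psi_2)-\langle\psi_2,e\psi_2\rangle\ge cR\|\psi_2\|^2 .
\end{equation}

\smallskip
\textit{Step 2. Close to $\Gamma$.}
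Let $\phi=m_\hbar^{-1/2}U\psi_1\in C_c^\infty(\R^2)$. On its support, $\rho(x)|t|\le2R$ and $m_\hbar=1+\cO(\hbar R)$. Introduce the Gaussians $g_y(x)=(\pi\hbar)^{-1/4}e^{-(x-y)^2/2\hbar}$, which satisfy $\int g_y(x)^2dy=1$, and the isometry
\begin{equation}\label{eq:T}
\cT\phi(y,\xi)=(2\pi\hbar)^{-1/2}\int e^{-ix\xi/\hbar}g_y(x)\phi(x,\cdot)\,dx
\end{equation}
into $L^2(\R^2_{y,\xi},L^2(\R_t))$. By Plancherel's formula,
\[
F:=\iint\langle\cT\phi,n_0(y,\xi)\cT\phi\rangle\,dy\,d\xi
=\|D_t\phi\|^2+\int\big\|\big(\hbar D_x-\tfrac12\delta(y)t^2\big)(g_y\phi)\big\|^2dy .
\]
We have
\[
\big(\hbar D_x-\tfrac12\delta(y)t^2\big)(g_y\phi)=g_y(\hbar D_x-a_\hbar)\phi+r_yg_y\phi,\qquad r_y=a_\hbar-\tfrac12\delta(y)t^2+i(x-y).
\]
Since $\rho$ is Lipschitz and bounded below, $|\delta(x)-\delta(y)|\le C\rho(x)^2(|x-y|+|x-y|^3)$. Together with \eqref{eq:a}, this gives on $\supp\phi$
\[
|r_y|\le C\hbar R^3+CR^2\big(|x-y|+|x-y|^3\big),
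\]
and thus $\int|r_y|^2g_y^2\,dy\le C(\hbar^2R^6+\hbar R^4)\le C\hbar^{1/2}$. The triangle inequality and \eqref{eq:Q} now yield $F^{1/2}\le(1+C\hbar R)Q(\psi_1)^{1/2}+C\hbar^{1/4}$, whence
\[
Q(\psi_1)\ge(1-C\hbar^{1/4})F-C\hbar^{1/4}.
\]
Moreover, $n_0(y,\xi)\ge\tilde\mu_c\rho(y)^2$, and $\rho(y)\ge\rho(x)/2$ when $|x-y|\le\hbar^{1/2}$. So
\[
F\ge\tilde\mu_c\int\rho(y)^2\|g_y\phi\|^2dy\ge c\|\rho\phi\|^2,
\]
and $\langle\psi_1,e\psi_1\rangle\le CR^{-2}F=C\hbar^{1/4}F$. Inserting these bounds and \eqref{eq:outer} in \eqref{eq:IMS}, we obtain
\begin{equation}\label{eq:lower}
Q(\psi)\ge(1-C\hbar^{1/4})F+cR\|\psi_2\|^2-C\hbar^{1/4}.
\end{equation}

\smallskip
\textit{Step 3. Conclusion.}
As $Q(\psi)\le C$, \eqref{eq:lower} shows that $F\le Q(\psi)+C\hbar^{1/4}$ and $\|\psi_2\|\le C\hbar^{1/16}$. Since $1-\chi_1\le\chi_2$, we have $\|\psi-\psi_1\|\le\|\psi_2\|$. Hence $\|U\psi-\phi\|$ and $\|\phi\|-1$ are both $\cO(\hbar^{1/16})$. The hypothesis on $G$ gives
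\[
F+\langle\phi,\cT^*G\cT\phi\rangle\ge\Lambda\|\phi\|^2,
\]
and $\cT^*G\cT=\Op(G)+\cO(\hbar)$ by rule (C3) of Appendix \ref{app}. The result follows.
\end{proof}

\section{Intertwining operator and effective Hamiltonians}\label{sec:int}

\subsection{A formal construction}

Bold letters denote formal power series in $\hbar$ with smooth coefficients on $\R^2_{x,\xi}$, and $\mo$ is their Moyal product \eqref{eq:moyal}. This product is local, so no condition at infinity is needed. We set $\sE=C^\infty(\R^2,\mathscr S(\R_t))$ and write $v^*=\langle v,\cdot\rangle$ for $v\in L^2(\R_t)$.

Let $\sD$ be the algebra of finite sums of operators
\begin{equation}\label{eq:D}
\hbar^j\,\beta(x,\hbar t)\,t^lD_t^q(\hbar D_x)^{q'},\qquad \beta\in C^\infty(\R\times(-d,d)),\quad j,l,q,q'\ge0 .
\end{equation}
For $Y\in\sD$, let $\symb(Y)$ be the series obtained by replacing each $\beta(x,\hbar t)$ with its Taylor series in $\hbar t$ and taking Weyl symbols in $x$. Its coefficients are polynomials in $t,D_t,\xi$ depending smoothly on $x$, so they act on $\sE$. By Leibniz's rule, $\symb(YY')=\symb(Y)\mo\symb(Y')$.

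The function $a/s^2$ is smooth and $a_\hbar=t^2(a/s^2)(x,\hbar t)$, so $P\in\sD$. By \eqref{eq:P}, $\bm n=\symb(P)$ is the Taylor expansion of
\begin{equation}\label{eq:n}
D_t^2+p\mo p-\frac{\hbar^2K^2}{4m_\hbar^2},\qquad p=\frac{\xi-a_\hbar}{m_\hbar}.
\end{equation}
Thus $\bm n^*=\bm n$ and $\bm n=n_0+\hbar n_1+\cdots$, with $n_1=2Kp_0^2t-2\kappa p_0t^3$.

\begin{lemma}\label{lem:formal}
For each $k\ge1$ there is a unique pair of series
\[
\bm u=u_k+\sum_{j\ge1}\hbar^ju_{j,k},\qquad \bm\mu=\mu_k+\sum_{j\ge1}\hbar^j\mu_{j,k},
\]
with $u_{j,k}\in\sE$ and $\mu_{j,k}\in C^\infty(\R^2,\C)$, such that
\begin{equation}\label{eq:formal}
\bm n\mo\bm u=\bm u\mo\bm\mu,\qquad \bm u^*\mo\bm u=1,\qquad \Im\langle u_k,u_{j,k}\rangle=0\quad(j\ge1).
\end{equation}
The functions $\mu_{j,k}$ are real.
\end{lemma}

\begin{proof}
The first two equations hold at order $0$. At order $j\ge1$ they read
\[
(n_0-\mu_k)u_{j,k}+r_j=\mu_{j,k}u_k,\qquad 2\Re\langle u_k,u_{j,k}\rangle+\alpha_j=0,
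\]
where $r_j\in\sE$ and $\alpha_j\in C^\infty(\R^2)$ are determined by the terms of lower order. The function $\alpha_j$ is real, because it is a coefficient of the self-adjoint series $\bm v^*\mo\bm v$, where $\bm v$ is the sum of the terms of $\bm u$ of order less than $j$. Given the third condition, the only solution is
\[
\mu_{j,k}=\langle u_k,r_j\rangle,\qquad u_{j,k}=-\tfrac12\alpha_ju_k-(n_0-\mu_k)^{-1}(r_j-\mu_{j,k}u_k),
\]
with the inverse taken on $u_k^\perp$. By Lemma \ref{lem:schwartz}, $u_{j,k}\in\sE$. Finally, $\bm\mu=\bm u^*\mo\bm n\mo\bm u$ is self-adjoint, hence real.
\end{proof}

\subsection{The effective Hamiltonians}\label{sec:eff}

\subsubsection{The subprincipal symbol}

Write $u_k=e^{i\theta_k}v_k$, where $v_k$ is real and $\theta_k$ is a smooth real function of $\delta^{-1/3}\xi$. In the preceding proof, $r_1=n_1u_k+\frac1{2i}\{n_0+\mu_k,u_k\}$. As $\mu_{1,k}$ is real,
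\[
\mu_{1,k}=\langle u_k,n_1u_k\rangle+\tfrac12\Im\langle u_k,\{n_0+\mu_k,u_k\}\rangle .
\]
Both $|u_k|^2$ and $p_0$ are even in $t$, so $\langle u_k,p_0^2tu_k\rangle=\langle u_k,p_0t^3u_k\rangle=0$. For $\partial=\partial_x$ or $\partial_\xi$, we have
\[
\partial u_k=e^{i\theta_k}(\partial v_k+iv_k\partial\theta_k),\qquad\langle v_k,\partial v_k\rangle=0,\qquad\langle v_k,(\partial n_0)v_k\rangle=\partial\mu_k .
\]
It follows that
\[
\Im\langle u_k,\{n_0,u_k\}\rangle=\Im\langle u_k,\{\mu_k,u_k\}\rangle=\{\mu_k,\theta_k\},\qquad\Im\langle\partial_xu_k,\partial_\xi u_k\rangle=0 .
\]
Hence $\mu_{1,k}=\{\mu_k,\theta_k\}$. The same identities hold with rings, and show that the right-hand side of \eqref{eq:sub} equals $\{\mathring\mu_k,\mathring\theta_k\}$.

\subsubsection{Definition of the symbols}

Fix $\chi\in C_c^\infty(\R^2,\R)$ equal to $1$ on $\{\mu_1\le E_0\}$, and set
\begin{equation}\label{eq:defmu}
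\mathring\mu_{1,k}=\{\mathring\mu_k,\mathring\theta_k\},\qquad \mathring\mu_{j,k}=\chi\mu_{j,k}\quad(j\ge2).
\end{equation}
Then \eqref{eq:sub} holds. The series $\mathring{\bm\mu}=\mathring\mu_k+\sum_{j\ge1}\hbar^j\mathring\mu_{j,k}$ has real coefficients in $S^0(\R^2)$, and $\mathring{\bm\mu}=\bm\mu$ on the open set $\cV$. We let $\mathring\mu_{\hbar,k}$ be a real Borel sum of $\mathring{\bm\mu}$, and $M_k=\Op(\mathring\mu_{\hbar,k})$. This defines $M$. Since $\inf\mathring\mu_k>0$, rule (C3) gives $M\ge0$ for small $\hbar$.

\subsubsection{The odd terms}

This paragraph serves only for the last sentence of Theorem~\ref{thm:main}. Consider the transformation of formal series that combines complex conjugation, $t\mapsto-t$ and $\hbar\mapsto-\hbar$. It fixes $\hbar/i$, so it respects $\mo$. It fixes $m_\hbar$ and $a_\hbar$, and therefore $\bm n$, by \eqref{eq:n}. If $\tilde u_k$ is real, it sends $u_k$ to $\pm u_k$. After multiplication of $\bm u$ by this sign, the image of $(\bm u,\bm\mu)$ is again a solution of \eqref{eq:formal} with the same leading terms. By uniqueness, $\mu_{j,k}=(-1)^j\mu_{j,k}$. As $\mathring\theta_k$ is constant in this case, $\mathring\mu_{j,k}=0$ for all odd $j$.

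\subsection{Quantization}

We cut $\bm u$ off with a function of $M_k$. This gives compact support in phase space without affecting the intertwining relation.

\begin{proposition}\label{prop:W}
Let $f\in C_c^\infty((-\infty,E_1),\R)$ and $N\ge1$. There is a compact operator $W:L^2(\R,\C^{k_E})\to L^2(\R^2)$, with range in $C_c^\infty(\Omega)$, such that
\begin{align}
LW-WM&=\cO(\hbar^N),\label{eq:W1}\\
W^*W&=f(M)^2+\cO(\hbar),\label{eq:W2}\\
WW^*&=U^*\Op\big(f(n_0)^2\big)U+\cO(\hbar).\label{eq:W3}
\end{align}
\end{proposition}

Since $\mu_{k_E+1}\ge E_1$, the symbol in \eqref{eq:W3} is
\begin{equation}\label{eq:fn}
f(n_0)^2=\sum_{k\le k_E}f(\mu_k)^2\,u_ku_k^*\ \in C_c^\infty(\R^2,\mathscr L(L^2(\R))).
\end{equation}

\begin{proof}
Fix $k\le k_E$. By (C4), $f(M_k)$ has an admissible symbol; call its expansion $\bm f$. By (C4) and \eqref{eq:trunc}, the leading term of $\bm f$ is $f(\mathring\mu_k)=f(\mu_k)$, and all its coefficients are supported in the compact subset $\mathring\mu_k^{-1}(\supp f)$ of $\cV$. As $f(M_k)$ commutes with $M_k$,
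\[
\bm\mu\mo\bm f=\mathring{\bm\mu}\mo\bm f=\bm f\mo\mathring{\bm\mu}.
\]
The series $\bm w=\bm u\mo\bm f$ thus has coefficients in $\sE$ with compact support in $\cV$, has leading term $f(\mu_k)u_k$, and satisfies
\begin{equation}\label{eq:w}
\bm n\mo\bm w=\bm w\mo\mathring{\bm\mu}.
\end{equation}

Write $[\,\cdot\,]_N$ for the sum of the terms of order less than $N$. Choose $\zeta\in C_c^\infty(\R\times(-d,d))$ equal to $1$ near $\{\delta\le\delta_*\}\times\{0\}$, and set
\[
Z=\zeta(x,\hbar t),\qquad V_k=\Op([\bm w]_N),\qquad W_k=U^*ZV_k,\qquad W=(W_1,\dots,W_{k_E}).
\]
The operator $V_k:L^2(\R)\to L^2(\R^2)$ has a square-integrable symbol, so it is Hilbert--Schmidt. Moreover,
\begin{equation}\label{eq:der}
t^lD_t^q(\hbar D_x)^{q'}V_k=\Op(w'),\qquad w'=t^lD_t^q\big(\xi+\tfrac\hbar2D_x\big)^{q'}[\bm w]_N,
\end{equation}
and all these operators are $\cO(1)$ by (C1). Hence $W$ is compact and its range lies in $C_c^\infty(\Omega)$.

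We claim that, if the functions $\beta$ occurring in $Y\in\sD$ have compact support, then
\begin{equation}\label{eq:claim}
YV_k=\Op\big([\symb(Y)\mo\bm w]_N\big)+\cO(\hbar^N).
\end{equation}
By \eqref{eq:D} and \eqref{eq:der}, it suffices to expand $\beta(x,\hbar t)\Op(w')$. Taylor's formula gives, uniformly on $\R^2$,
\[
\beta(x,\hbar t)=\sum_{j<N}\hbar^jt^j\beta_j(x)+\cO(\hbar^N|t|^N),\qquad\beta_j\in C_c^\infty(\R).
\]
The remainder contributes $\cO(\hbar^N)$, since $t^N\Op(w')=\cO(1)$. Each term $\beta_j\Op(t^jw')$ is expanded by (C2). This proves \eqref{eq:claim}.

We apply \eqref{eq:claim} to $Y=Z$ and to $Y=PZ$. Since $\symb(Z)=1$ on $\cV$, we have $\symb(Z)\mo\bm w=\bm w$. With \eqref{eq:w} and (C2), we get
\[
ZV_k=V_k+\cO(\hbar^N),\qquad PZV_k=V_kM_k+\cO(\hbar^N).
\]
Thus $LW_k-W_kM_k=U^*(PZV_k-ZV_kM_k)=\cO(\hbar^N)$, which is \eqref{eq:W1}.

Finally, $ZV_k=\Op(f(\mu_k)u_k)+\cO(\hbar)$ and $UU^*Z=Z$. By (C2), the orthonormality of the $u_k$ gives \eqref{eq:W2}, and \eqref{eq:fn} gives \eqref{eq:W3}.
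\end{proof}

\section{Comparison of the spectra}\label{sec:spec}

\subsection{A general counting lemma}

For a self-adjoint operator $T$, let $\sN(T,\lambda)=\rank\one_{(-\infty,\lambda]}(T)$.

\begin{lemma}\label{lem:count}
Let $T_1,T_2\ge0$ be self-adjoint operators on Hilbert spaces $\mathscr H_1,\mathscr H_2$. Let $W:\mathscr H_1\to\mathscr H_2$ be compact, with $W\Dom T_1\subset\Dom T_2$. Let $\lambda\ge0$ and $\eps,c>0$, and assume that
\begin{align*}
\|(T_2W-WT_1)v\|&\le\eps\|v\|&&\text{for }v\in\Dom T_1,\\
\|Wv\|&\ge c\|v\|&&\text{for }v\in\Ran\one_{[0,\lambda]}(T_1).
\end{align*}
Then $\sN(T_1,\lambda)$ is finite, and $\sN(T_1,\lambda)\le\sN(T_2,\lambda+2\eps/c)$.
\end{lemma}

\begin{proof}
A subspace on which a compact operator is bounded below has finite dimension, which is the first assertion. Let $r=2\eps/c$ and
\[
\Pi_1=\one_{[0,\lambda]}(T_1),\qquad\Pi_2=\one_{(\lambda+r,\infty)}(T_2),\qquad X=\Pi_2W\Pi_1 .
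\]
We have $T_2X=XT_1\Pi_1+\Pi_2(T_2W-WT_1)\Pi_1$, so
\[
(\lambda+r)\|X\|\le\|T_2X\|\le\lambda\|X\|+\eps .
\]
Hence $\|X\|\le c/2$. It follows that $(1-\Pi_2)W$ maps $\Ran\Pi_1$ injectively into $\Ran(1-\Pi_2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The assertions about the symbols were proved in Section \ref{sec:eff}. To compare the spectra, choose $\max(E,0)<E_3<E_2<E_1$ and $f\in C_c^\infty((-\infty,E_1),\R)$ equal to $1$ on $[0,E_2]$. Let $N\ge1$, and let $W$ be given by Proposition~\ref{prop:W}.

If $v\in\Ran\one_{[0,E_3]}(M)$, then $f(M)v=v$, and \eqref{eq:W2} gives
\[
\|Wv\|^2\ge(1-C\hbar)\|v\|^2 .
\]
By the spectral theorem, $n_0+E_2f(n_0)^2\ge E_2$ on $\R^2$. Proposition \ref{prop:garding} and \eqref{eq:W3} then give $L+E_2WW^*\ge E_2-C\hbar^{1/16}$. So, if $\psi\in\Ran\one_{[0,E_3]}(L)$,
\[
\|W^*\psi\|^2\ge\big(1-E_3/E_2-C\hbar^{1/16}\big)\|\psi\|^2 .
\]
On $\Dom L$ we have $MW^*-W^*L=-(LW-WM)^*$. In view of \eqref{eq:W1}, Lemma \ref{lem:count} therefore applies to $(M,L,W)$ and to $(L,M,W^*)$ for all $\lambda\in[0,E_3]$, with $\eps=C\hbar^N$ and a fixed $c>0$. Both $L$ and $M$ thus have discrete spectrum below $E_3$. With $r=2\eps/c$, we also obtain
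\[
\sN(M,\lambda)\le\sN(L,\lambda+r),\qquad\sN(L,\lambda)\le\sN(M,\lambda+r)\qquad(\lambda\le E_3),
\]
these inequalities being trivial for $\lambda<0$.

Now let $J\subset(-\infty,E)$ be an interval with endpoints $-\infty\le\lambda_-\le\lambda_+$. Then
\begin{align*}
\rank\one_J(L)&\le\sN(L,\lambda_+)-\sN(L,\lambda_--r)\\
&\le\sN(M,\lambda_++r)-\sN(M,\lambda_--2r)\le\rank\one_{J+[-3r,3r]}(M),
\end{align*}
and the same holds with $L$ and $M$ exchanged. Here $r=\cO(h^{N/3})$ does not depend on $J$, and $N$ is arbitrary. After multiplication by $h^{4/3}$, this is the property of Definition~\ref{def}.\qed

\appendix

\section{Calculus with operator-valued symbols}\label{app}

\subsection{Weyl quantization}

Let each of $\mathscr A,\mathscr B$ be $\C$ or $L^2(\R_t)$. A vector of $L^2(\R_t)$ is regarded as an element of $\mathscr L(\C,L^2(\R_t))$. The class $S^0$ consists of the smooth maps $g:\R^2\to\mathscr L(\mathscr A,\mathscr B)$ that are bounded together with all their derivatives, uniformly in $\hbar$. In the scalar case it is written $S^0(\R^2)$. A symbol is \emph{admissible}, with expansion $g\sim\sum\hbar^jg_j$, if the $g_j\in S^0$ are independent of $\hbar$ and $g-\sum_{j<N}\hbar^jg_j\in\hbar^NS^0$ for all $N$. By Borel's lemma, every such series is the expansion of a symbol. We set
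\[
\Op(g)v(x)=\frac1{2\pi\hbar}\iint e^{i(x-y)\xi/\hbar}\,g\Big(\frac{x+y}2,\xi\Big)v(y)\,dy\,d\xi .
\]
The Moyal product of formal series is
\begin{equation}\label{eq:moyal}
\bm g\mo\bm g'=\sum_{l\ge0}\frac1{l!}\Big(\frac\hbar{2i}\Big)^l(\partial_\xi\partial_y-\partial_x\partial_\eta)^l\,\bm g(x,\xi)\bm g'(y,\eta)\Big|_{(y,\eta)=(x,\xi)} .
\end{equation}
It is associative, and $(\bm g\mo\bm g')^*=(\bm g')^*\mo\bm g^*$. We use four standard rules.

\begin{enumerate}
\item[(C1)] For $g\in S^0$, the norm of $\Op(g):L^2(\R,\mathscr A)\to L^2(\R,\mathscr B)$ is bounded by finitely many seminorms of $g$, uniformly in $\hbar\le1$. Also $\Op(g)^*=\Op(g^*)$.

\item[(C2)] If $g,g'$ are admissible and composable, then $\Op(g)\Op(g')$ has an admissible symbol, whose expansion is the Moyal product of the two expansions.

\item[(C3)] Let $\cT$ be as in \eqref{eq:T}, and let $g\in S^0$ act by multiplication. Then $\cT^*g\cT$ is the Weyl quantization of the convolution of $g$ with $(\pi\hbar)^{-1}e^{-(x^2+\xi^2)/\hbar}$. By Taylor's formula and (C1), $\cT^*g\cT=\Op(g)+\cO(\hbar)$.

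\item[(C4)] If $g\sim\sum\hbar^jg_j$ is scalar and real and $f\in C_c^\infty(\R)$, then $f(\Op(g))$ has an admissible symbol. Its leading term is $f(g_0)$, and all its coefficients are supported in $g_0^{-1}(\supp f)$.
\end{enumerate}

For (C1) and (C2), see \cite[Chapter 7]{DS}, and \cite[Appendix A]{PST} for operator-valued symbols. Rule (C3) is the anti-Wick formula \cite[Section 2.7]{Fol}, applied to the matrix elements of $g$. Rule (C4) is the functional calculus of Helffer and Robert \cite{HR}, in the form given in \cite[Chapter 8]{DS}.

\subsection{Decay in the transverse variable}

For completeness, we prove the one-dimensional regularity statement used in Lemma \ref{lem:formal}.

\begin{lemma}\label{lem:schwartz}
We have $u_k\in\sE$. If $r\in\sE$ and $r\perp u_k$ at each point, then the solution $v\perp u_k$ of $(n_0-\mu_k)v=r$ belongs to $\sE$.
\end{lemma}

\begin{proof}
By the perturbation theory of simple eigenvalues, $u_k$ is smooth with values in $B^{2,4}$. So is $v$, because $n_0-\mu_k+u_ku_k^*$ is a smooth family of isomorphisms from $B^{2,4}$ to $L^2(\R)$. It thus suffices to show that any $v\in C^\infty(\R^2,B^{2,4})$ with $r=(n_0-\mu_k)v\in\sE$ lies in $\sE$.

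For $l\ge0$ and $A\ge1$, the bounded weight $\omega=\min(1+|t|,A)^l$ satisfies $|\omega'|\le l\omega$. Pairing the equation with $\omega^2v$ gives
\[
\int(p_0^2-\mu_k-l^2)\,\omega^2|v|^2\,dt\le\|\omega r\|\,\|\omega v\| .
\]
As $p_0^2\to\infty$ when $|t|\to\infty$, we get $\|\omega v\|\le C_l(\|v\|+\|\omega r\|)$, uniformly in $A$ and locally uniformly in $(x,\xi)$. Letting $A\to\infty$ and using $\partial_t^2v=(p_0^2-\mu_k)v-r$, we see that $v$ is locally bounded with values in $\mathscr S(\R)$. Differentiating the equation in $(x,\xi)$ gives the same conclusion for every derivative of $v$, by induction on the order. Hence $v\in\sE$.
\end{proof}

\end{document}
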